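\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title[A short proof of the LDP for RWRE with holding times]
{A short proof of quenched large deviations for random walk in random
environment with holding times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukushima and Kubota proved a quenched large deviation principle for a
nestling random walk on $\Z^d$ with i.i.d.\ transition probabilities and
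i.i.d.\ holding time laws, and expressed the rate function through
Lyapunov exponents. We give a short, self-contained proof of their
theorem. It uses no shape theorem, no change of measure and no
derivatives of the exponents. It also requires only first moments in
place of $d$-th moments.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a random walk in random environment (RWRE) which waits
for a random time before each jump. Its large deviations were obtained by
Dembo, Gantert and Zeitouni~\cite{DGZ04} in one dimension, and by Fukushima
and Kubota~\cite{FK14} for i.i.d.\ nestling environments in any dimension.
Our aim is to give a simpler proof of the main theorem of~\cite{FK14}. The
argument turns out to work under a weaker integrability condition.

Let us recall the model. Each site $x\in\Z^d$ carries a probability vector
$\omega(x,\cdot)$ on the $2d$ unit vectors of $\Z^d$ and a probability
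measure $\sigma_x$ on $(0,\infty)$. The families
$\omega=(\omega(x,\cdot))_{x}$ and $\sigma=(\sigma_x)_{x}$ are each i.i.d.\
and are independent of one another. We write $\P$ for their joint law and
$\E$ for its expectation. For fixed $(\omega,\sigma)$, let $(X_n)_{n\ge0}$
be the Markov chain which steps from $y$ to $y+e$ with probability
$\omega(y,e)$. Given this chain, let $\tau_0,\tau_1,\dots$ be independent
with laws $\sigma_{X_0},\sigma_{X_1},\dots$, and put
\[
 Z_t:=X_n\quad\text{for } T_n\le t<T_{n+1},\qquad
 T_n:=\tau_0+\dots+\tau_{n-1}.
\]
For $t\ge\sup_nT_n$, the process is sent to a cemetery point outside $\R^d$.
The quenched law of $(X,\tau)$ with $X_0=x$ is denoted by $\tP^x$ and its
expectation by $\tE^x$; the dependence on $(\omega,\sigma)$ is left implicit.
For $\lambda\ge0$ and $x\in\Z^d$, set
\[
 \theta_\lambda(x):=-\log\int_0^\infty \ee^{-\lambda s}\,\sigma_x(ds),
 \qquad
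 w(x):=\theta_1(x)-\log\min_{|e|=1}\omega(x,e).
\]
The following is in force in the whole paper.

\begin{assum}\label{assum}
\leavevmode
\begin{enumerate}
\item $m:=\E[w(0)]<\infty$.
\item (Nestling.) The convex hull of the support of the law of
$\sum_{|e|=1}\omega(0,e)e$ contains the origin.
\end{enumerate}
\end{assum}

In~\cite{FK14}, condition (2) is assumed together with
\[
 \log\min_{|e|=1}\omega(0,e)\in L^d(\P)\quad\text{and}\quad
 \int_0^\infty s\,\sigma_0(ds)\in L^d(\P).
\]
These imply (1), because $\theta_1(0)\le\int_0^\infty s\,\sigma_0(ds)$ by
Jensen's inequality. Since $\theta_1(0)>0$, both $m$ and
$c:=-\log\E[\ee^{-\theta_1(0)}]$ are strictly positive.

For $K\subset\R^d$ let $H(K):=\inf\{t\ge0;Z_t\in K\}$, write
$H(y):=H(\{y\})$, and define
\[
 a_\lambda(x,y):=-\log\tE^x\bigl[\ee^{-\lambda H(y)};\,H(y)<\infty\bigr],
 \qquad \lambda\ge0,\ x,y\in\Z^d.
\]
The first statement introduces the Lyapunov exponents of~\cite{FK14}. It is
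known, and we include its short proof for completeness.

\begin{theorem}\label{thm:lyap}
For each $\lambda\ge0$ there is a nonrandom, positively homogeneous and
subadditive function $\alpha_\lambda:\R^d\to[0,\infty)$ such that, for every
$v\in\Z^d$,
\[
 \lim_{n\to\infty}\frac1n a_\lambda(0,nv)=\alpha_\lambda(v)
 \qquad\P\text{-a.s.\ and in }L^1(\P).
\]
It is nondecreasing in $\lambda$, and for $x,y\in\R^d$,
\begin{equation}\label{eq:alpha}
 |\alpha_\lambda(x)-\alpha_\lambda(y)|\le(1+\lambda)m|x-y|,
 \qquad \alpha_1(x)\ge c|x|.
\end{equation}
\end{theorem}

The theorem we are after is the following.

\begin{theorem}\label{thm:ldp}
Let $I(x):=\sup_{\lambda\ge0}(\alpha_\lambda(x)-\lambda)$. For $\P$-almost
every $(\omega,\sigma)$, both of the following hold.
\begin{itemize}
\item Upper bound: for every closed $A\subset\R^d$,
\begin{equation}\label{eq:upper}
 \limsup_{t\to\infty}\frac1t\log\tP^0(Z_t\in tA)\le-\inf_{x\in A}I(x).
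\end{equation}
\item Lower bound: for every open $B\subset\R^d$,
\begin{equation}\label{eq:lower}
 \liminf_{t\to\infty}\frac1t\log\tP^0(Z_t\in tB)\ge-\inf_{x\in B}I(x).
\end{equation}
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:lyap}, $I$ is nonnegative, convex and lower
semicontinuous, and $I(x)\ge c|x|-1$.

\subsection{Comments on the proof}
The description of quenched large deviations by Lyapunov exponents is due to
Sznitman~\cite{Szn94} for Brownian motion in a Poissonian potential.
Zerner~\cite{Zer98a,Zer98b} developed it for random walk in a random
potential and for nestling RWRE, with $d$-th moments. The proof
in~\cite{FK14}, which is the only one we know for the present model, belongs
to this line. It passes through a maximal lemma, a shape theorem, and two
extensions of the latter, to target sets and to moving starting points. Its
lower bound then combines two tilted path measures, with a case analysis on
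the one-sided derivatives of $\lambda\mapsto\alpha_\lambda$.
Mourrat~\cite{Mou12} removed the moment condition for the walk in a random
potential by a renormalization argument.

For walks without random holding times, Varadhan~\cite{Var03} found a short
proof which needs neither independence nor nestling. It applies the
subadditive ergodic theorem to transition probabilities with an exponential
penalty for arriving at the wrong time. That proof, like the related ones
in~\cite{CDRRS13}, relies on uniform ellipticity for its continuity
estimates, and it does not express the rate function through
$\alpha_\lambda$. The variational approach of~\cite{Ros06,RSY13} allows
unbounded $\log\omega$, with moments of order larger than $d$.

Our proof consists of one application of the subadditive ergodic theorem and
three lemmas. It needs limits only along fixed lattice rays from the origin.
In particular, the shape theorem of~\cite{FK14} is neither used nor reproved.

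For the upper bound, we compare the cost of reaching a ball with the cost of
reaching its center (Lemma~\ref{lem:ball}). Continuing a walk from its
entrance point along a prescribed path is a familiar device; see for instance
\cite[Section~2]{Mou12}. The useful observation is that \emph{the most likely
entrance point is determined by the environment outside the ball}. We
therefore have to control only one path inside the ball, and its weights are
i.i.d. The law of large numbers thus replaces the maximal lemma, and this is
why first moments suffice.

For the lower bound, we first show that the walk can arrive in time at the
right cost (Lemma~\ref{lem:cross}). We adapt Varadhan's penalty to passage
times, charging only for late arrival. The limiting cost is convex in the
deadline, and a supporting line compares it with the Lyapunov exponents. This
follows the idea of the proof of Cram\'er's theorem by subadditivity and
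convex duality, as presented by Cerf and Petit~\cite{CP11}. Then, as
in~\cite{Zer98b,FK14}, the walk spends the remaining time in a trap. We
obtain the trap directly from the classical Dirichlet eigenfunction of a cube
(Lemma~\ref{lem:trap}), instead of quoting the characterization of nestling
in \cite[Proposition~8]{Zer98b}.

\subsection{Notation}
We use $|\cdot|$ for the $\ell^1$-norm, and $B(x,r)$ and $\bar B(x,r)$ for
its open and closed balls. For each pair $x,y\in\Z^d$, fix a nearest neighbor
path $x=x_0,\dots,x_{|x-y|}=y$ of minimal length, and put
\[
 W(x,y):=\sum_{0\le i<|x-y|}w(x_i).
\]
Although $Z$ need not be Markovian, it starts afresh when it first enters a
set, since this happens at a time $T_N$ with $N$ a stopping time of $X$. This
is what we mean by the strong Markov property.

\section{Lyapunov exponents}

Here we prove Theorem~\ref{thm:lyap}. It costs nothing to do so for a more
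general quantity, which will be needed for the lower bound. For a deadline
$s\ge0$, define
\[
 b_\lambda(x,y,s):=-\log\tE^x\bigl[\ee^{-\lambda(H(y)-s)_+};\,
 H(y)<\infty\bigr],
\]
so that $a_\lambda(x,y)=b_\lambda(x,y,0)$.

\begin{lemma}\label{lem:basic}
For $\lambda,s,s'\ge0$ and $x,y,z\in\Z^d$,
\begin{gather}
 b_\lambda(x,z,s+s')\le b_\lambda(x,y,s)+b_\lambda(y,z,s'),\label{eq:tri}\\
 0\le b_\lambda(x,y,s)\le a_\lambda(x,y)\le(1+\lambda)W(x,y),
 \label{eq:path}\\
 0\le b_\lambda(x,y,s)-b_\lambda(x,y,s+s')\le\lambda s'.\label{eq:lip}
\end{gather}
\end{lemma}

\begin{proof}
The time $H(z)$ is at most $H(y)$ plus the time needed to reach $z$
afterwards. Hence \eqref{eq:tri} follows from the strong Markov property and
$(u+u')_+\le u_++u'_+$. If the walk follows the path that defines $W(x,y)$,
each step from $x_i$ contributes a factor
$\omega(x_i,x_{i+1}-x_i)\ee^{-\theta_\lambda(x_i)}$ to
$\ee^{-a_\lambda(x,y)}$. This factor is at least $\ee^{-(1+\lambda)w(x_i)}$,
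because $\theta_\lambda\le\theta_{1+\lambda}\le(1+\lambda)\theta_1$ by
Jensen's inequality. This proves the last bound in \eqref{eq:path}. The
remaining bounds are immediate from the definition.
\end{proof}

We use Kingman's theorem~\cite{Kin68} in the following form. Let $\Theta$ be
an ergodic measure preserving map, and let $\xi_n\ge0$ be integrable with
$\xi_{n+k}\le\xi_n+\xi_k\circ\Theta^n$ for $n,k\ge1$. Then $\xi_n/n$ converges
to a constant, almost surely and in $L^1$.

\begin{proof}[\bf Proof of Theorem \ref{thm:lyap}]
The shift of the environment by $v\in\Z^d\setminus\{0\}$ is ergodic. By
\eqref{eq:tri} and \eqref{eq:path}, Kingman's theorem applies to
$\xi_n=b_\lambda(0,nv,ns)$ and gives constants
\begin{equation}\label{eq:beta}
 \beta_\lambda(v,s):=\lim_{n\to\infty}\frac1n b_\lambda(0,nv,ns)
 \qquad\P\text{-a.s.\ and in }L^1(\P).
\end{equation}
For $v=0$ this holds trivially with limit $0$. Taking expectations in
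\eqref{eq:tri} and using translation invariance, we get
\begin{equation}\label{eq:sub}
 \beta_\lambda(v+v',s+s')\le\beta_\lambda(v,s)+\beta_\lambda(v',s'),
 \qquad \beta_\lambda(kv,ks)=k\beta_\lambda(v,s)\quad(k\in\N),
\end{equation}
where the equality comes from passing to a subsequence in \eqref{eq:beta}.

Put $\alpha_\lambda(v):=\beta_\lambda(v,0)$. It is nondecreasing in
$\lambda$, and $0\le\alpha_\lambda(v)\le(1+\lambda)m|v|$ by \eqref{eq:path}.
Together with \eqref{eq:sub}, this gives the Lipschitz bound in
\eqref{eq:alpha} on $\Z^d$. So $\alpha_\lambda$ extends to $\Q^d$ by
homogeneity and to $\R^d$ by continuity, and keeps these properties.

Finally, a path from $0$ visits at least $|v|$ distinct sites before it
reaches $v$. Given $\omega$ and the path, averaging $\ee^{-H(v)}$ over the
holding times and over $\sigma$ yields at most $\ee^{-c|v|}$. Thus
$\E[\ee^{-a_1(0,v)}]\le\ee^{-c|v|}$, and $\E[a_1(0,v)]\ge c|v|$ by Jensen's
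inequality. This implies the second bound in \eqref{eq:alpha}.
\end{proof}

\section{Large deviation estimates}

This section contains the proof of Theorem~\ref{thm:ldp}. Each almost sure
statement below is applied to only countably many values of its parameters,
so one null set serves for all $A$ and $B$.

\subsection{Upper bound}
The main step is an estimate for a single ball.

\begin{lemma}\label{lem:ball}
Let $\lambda\ge0$, $z\in\Q^d$ and $r>0$. Then $\P$-a.s.,
\[
 \limsup_{t\to\infty}\frac1t\log\tP^0\bigl(H(tB(z,r))\le t\bigr)
 \le\lambda-\alpha_\lambda(z)+4(1+\lambda)mr.
\]
\end{lemma}

\begin{proof}
Take $q\in\N$ with $qz\in\Z^d$ and $\rho>1$ with $(\rho-1)|z|<r$. Set
\[
 n_k:=q\lfloor\rho^k\rfloor,\qquad \ell_k:=\lfloor2rn_k\rfloor,\qquad
 D_k:=\{y\in\Z^d;\,|y-n_kz|\le\ell_k\},
\]
and $p_k:=\tP^0(H(D_k)\le n_k)$. For large $k$ and $t\in[n_{k-1},n_k]$, each
point of $tB(z,r)$ is within distance $rn_k+(n_k-n_{k-1})|z|\le2rn_k$ of
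$n_kz$. Hence
\[
 \frac1t\log\tP^0\bigl(H(tB(z,r))\le t\bigr)\le\frac1t\log p_k
 \le\frac1{n_k}\log p_k,
\]
and it is enough to bound the right-hand side.

Let $Y_k$ be the lexicographically first maximizer over $y\in D_k$ of
\[
 h_k(y):=\tP^0\bigl(H(D_k)\le n_k,\ Z_{H(D_k)}=y\bigr),
\]
and write $W_k:=W(Y_k,n_kz)$. We have $h_k(Y_k)\ge p_k/\#D_k$. By the strong
Markov property at $H(D_k)$ and \eqref{eq:path},
\begin{equation}\label{eq:enter}
 \ee^{-a_\lambda(0,n_kz)}
 \ge\ee^{-\lambda n_k}\,h_k(Y_k)\,\ee^{-a_\lambda(Y_k,n_kz)}
 \ge\frac{p_k}{\#D_k}\,\ee^{-\lambda n_k-(1+\lambda)W_k}.
\end{equation}

Up to time $H(D_k)$, the walk has waited at and jumped from only sites outside
$D_k$. So $h_k$, and with it $Y_k$, is a function of the environment outside
$D_k$. On the other hand, a shortest path from $Y_k$ to the center $n_kz$
stays in $D_k$. Conditionally on the environment outside $D_k$, the variable
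$W_k$ is therefore a sum of at most $\ell_k$ independent copies of $w(0)$. If
$(S_n)$ denotes the partial sums of an i.i.d.\ sequence of such copies, then
\begin{equation}\label{eq:dom}
 \P(W_k>2m\ell_k)\le\operatorname{Prob}(S_{\ell_k}>2m\ell_k).
\end{equation}

The right-hand side is summable in $k$, by a classical argument. Put
$L_k:=\ell_1+\dots+\ell_k$. Since $L_k=O(\ell_k)$, the strong law of large
numbers gives $(S_{L_k}-S_{L_{k-1}})/\ell_k\to m$ almost surely. So only
finitely many of the independent events $\{S_{L_k}-S_{L_{k-1}}>2m\ell_k\}$
occur, and by the second Borel--Cantelli lemma their probabilities have a
finite sum. These are the probabilities on the right of \eqref{eq:dom}.

The first Borel--Cantelli lemma now shows that $\P$-a.s., $W_k\le4mrn_k$ for
all large $k$. Insert this in \eqref{eq:enter}. As $\log\#D_k=o(n_k)$ and
$a_\lambda(0,n_kz)/n_k\to\alpha_\lambda(z)$ almost surely, the lemma follows.
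\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{thm:ldp}]
Fix an environment for which Lemma~\ref{lem:ball} holds for all rational
$\lambda$, $z$ and $r$. Let $A$ be closed and let $M<\inf_AI$ be real. Choose
$R>0$ with $cR-1>M$. Then $I>M$ on the compact set
\[
 K:=\bigl(A\cap\bar B(0,R)\bigr)\cup\{x\in\R^d;\,R\le|x|\le R+1\}.
\]
A nearest neighbor walk cannot leave $t\bar B(0,R)$ without visiting a site of
norm $\lceil tR\rceil$. Hence for $t\ge1$, $Z_t\in tA$ implies $H(tK)\le t$.

For each $x\in K$ there is a $\lambda$ with $\alpha_\lambda(x)-\lambda>M$. We
may take it rational, since $\alpha_\lambda(x)$ is nondecreasing in $\lambda$.
By \eqref{eq:alpha}, there are then rational $z$ and $r$ such that
\[
 x\in B(z,r)\quad\text{and}\quad
 \alpha_\lambda(z)-\lambda-4(1+\lambda)mr>M.
\]
Finitely many of these balls cover $K$. By Lemma~\ref{lem:ball} and a union
bound, the left-hand side of \eqref{eq:upper} is at most $-M$. Letting
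$M\uparrow\inf_AI$ completes the proof.
\end{proof}

\subsection{Lower bound}
We first estimate the probability of meeting a deadline.

\begin{lemma}\label{lem:cross}
Let $v\in\Z^d\setminus\{0\}$ and $0<s<s'$, and suppose that
$J:=\sup_{\kappa\ge0}(\alpha_\kappa(v)-\kappa s)$ is finite. Then $\P$-a.s.,
\[
 \liminf_{n\to\infty}\frac1n\log\tP^0\bigl(H(nv)\le ns'\bigr)\ge-J.
\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$ with $\lambda(s'-s)>J$, and let $f(u):=\beta_\lambda(v,u)$
for $u\ge0$. It suffices to show that $f(s)\le J$. Indeed,
\[
 \tP^0\bigl(H(nv)\le ns'\bigr)\ge
 \ee^{-b_\lambda(0,nv,ns)}-\ee^{-\lambda(s'-s)n}.
\]
By \eqref{eq:beta}, the first term on the right is almost surely
$\ee^{-nf(s)+o(n)}$, and if $f(s)\le J$ the second is negligible beside it.

The function $f$ is continuous and nonincreasing by \eqref{eq:lip}. It is
convex, because \eqref{eq:sub} gives
\[
 2f\Bigl(\frac{u+u'}2\Bigr)=\beta_\lambda(2v,u+u')\le f(u)+f(u').
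\]
It thus has a supporting line at $s$: for some $\mu\ge0$,
\begin{equation}\label{eq:support}
 f(u)+\mu u\ge f(s)+\mu s\qquad\text{for all }u\ge0.
\end{equation}
Let $\delta>0$ and $\kappa:=\mu+\delta$, and choose $N\in\N$ with
$\kappa N\delta\ge f(s)+\mu s$. Split the range of $H(nv)$ at the points
$j\delta n$, $j\le N$. Since $\tP^0(H(nv)\le nu)\le\ee^{-b_\lambda(0,nv,nu)}$,
we obtain
\[
 \ee^{-a_\kappa(0,nv)}\le\ee^{-\kappa N\delta n}
 +\sum_{j=1}^N\ee^{-\kappa(j-1)\delta n-b_\lambda(0,nv,j\delta n)}.
\]
Let $n\to\infty$, and use \eqref{eq:beta}, $\kappa\ge\mu$ and
\eqref{eq:support}. This gives
\[
 \alpha_\kappa(v)\ge\min\Bigl\{\kappa N\delta,\
 \min_{1\le j\le N}\bigl(f(j\delta)+\mu(j-1)\delta\bigr)\Bigr\}
 \ge f(s)+\mu s-\mu\delta.
\]
Therefore $J\ge\alpha_\kappa(v)-\kappa s\ge f(s)-(\mu+s)\delta$. As $\delta$
is arbitrary, $f(s)\le J$.
\end{proof}

A walk that arrives early has to wait. The next lemma, the only place where
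nestling enters, provides a place to do so. Its proof is given at the end of
the section.

\begin{lemma}\label{lem:trap}
For every $\epsilon>0$ there are a finite set $U\subset\Z^d$, a constant
$\gamma>0$ and an event $G$ with $\P(G)>0$ such that, on $G$,
\[
 \tP^0(Z_u\in U\text{ for all }u\le t)\ge\gamma\ee^{-\epsilon t}
 \qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{thm:ldp}]
Let $B$ be open and let $x\in B$ satisfy $I(x)<\infty$. For every sufficiently
small rational $\epsilon\in(0,1/2)$, we can pick
$z\in B\cap\Q^d\setminus\{0\}$ with $|z-(1-2\epsilon)x|\le\epsilon/m$. By
homogeneity and \eqref{eq:alpha}, for all $\lambda\ge0$,
\[
 \alpha_\lambda(z)\le(1-2\epsilon)(I(x)+\lambda)+(1+\lambda)\epsilon
 \le I(x)+\epsilon+(1-\epsilon)\lambda.
\]
Write $z=v/q$ with $v\in\Z^d$ and $q\in\N$. For $s=(1-\epsilon)q$ and $s'=q$,
the constant $J$ of Lemma~\ref{lem:cross} is then at most $q(I(x)+\epsilon)$.
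Hence, outside a null set that depends only on $(v,q,\epsilon)$,
\begin{equation}\label{eq:arrive}
 \liminf_{n\to\infty}\frac1{nq}\log\tP^0\bigl(H(nv)\le nq\bigr)
 \ge-I(x)-\epsilon.
\end{equation}

Take $U$, $\gamma$ and $G$ from Lemma~\ref{lem:trap}, and call $y\in\Z^d$ a
trap if the environment seen from $y$ belongs to $G$. By the ergodic theorem,
the set of $n\in\N$ for which $nv$ is a trap almost surely has density
$\P(G)>0$, so the ratio of its consecutive elements tends to $1$. Its largest
element $n(t)\le t/q$ therefore satisfies $n(t)q/t\to1$. In particular
$n(t)v/t\to z$, and $n(t)v+U\subset tB$ for large $t$.

If the walk reaches $n(t)v$ by time $n(t)q\le t$ and then stays in $n(t)v+U$
for a further time $t$, it is in $tB$ at time $t$. By the strong Markov
property, for large $t$,
\[
 \tP^0(Z_t\in tB)\ge
 \tP^0\bigl(H(n(t)v)\le n(t)q\bigr)\,\gamma\ee^{-\epsilon t}.
\]
In view of \eqref{eq:arrive}, the left-hand side of \eqref{eq:lower} is at
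least $-I(x)-2\epsilon$. Now let $\epsilon\downarrow0$ and optimize over
$x\in B$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:trap}]
Choose $\delta>0$ with $\P(\theta_1(0)\ge\delta)>0$, and then $R\in\N$ with
$\cos(\pi/(2R))>\ee^{-\epsilon\delta}$. Define
\[
 U:=\Z^d\cap(-R,R)^d,\qquad \phi(x):=\prod_{i=1}^d\cos\frac{\pi x_i}{2R}.
\]
Then $\phi(0)=1$, $0<\phi\le1$ on $U$, and $\phi$ vanishes at the sites outside
$U$ that are adjacent to $U$. By the addition formula for the cosine, for each
$x$ there is a nonrandom $g(x)\in\R^d$ such that
$\phi(x+e)=\cos(\pi/(2R))\phi(x)+g(x)\cdot e$ for all unit vectors $e\in\Z^d$.
Consequently,
\begin{equation}\label{eq:cos}
 \sum_{|e|=1}\omega(x,e)\phi(x+e)
 =\cos\Bigl(\frac{\pi}{2R}\Bigr)\phi(x)+g(x)\cdot\sum_{|e|=1}\omega(x,e)e.
\end{equation}
By Assumption~\ref{assum}-(2), the support of the drift
$\sum_e\omega(x,e)e$ contains a point $p$ with $g(x)\cdot p\ge0$. So for every
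$\eta>0$, the last term of \eqref{eq:cos} exceeds $-\eta$ with positive
probability. By the choice of $R$ and independence, the event
\[
 G:=\bigcap_{x\in U}\Bigl\{\sum_{|e|=1}\omega(x,e)\phi(x+e)\ge
 \ee^{-\epsilon\delta}\phi(x),\ \ \theta_1(x)\ge\delta\Bigr\}
\]
has positive probability. On $G$, induction on $n$ gives
\[
 \tP^0(X_0,\dots,X_n\in U)\ge
 \tE^0\bigl[\phi(X_n);\,X_0,\dots,X_n\in U\bigr]\ge\ee^{-\epsilon\delta n}.
\]
Take $n:=\lceil(t+1)/\delta\rceil$. Given a path with $X_0,\dots,X_n\in U$,
Markov's inequality for $\ee^{-T_n}$ bounds the probability of $\{T_n\le t\}$
by $\ee^{t-\delta n}\le1/2$. If instead $T_n>t$, then $Z$ stays in $U$ up to
time $t$. The probability in the lemma is thus at least
$\frac12\ee^{-\epsilon\delta n}\ge\frac12\ee^{-\epsilon(t+1+\delta)}$, and we
may take $\gamma=\frac12\ee^{-\epsilon(1+\delta)}$.
\end{proof}

\end{document}
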